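\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}
\def\C{\mathbb C}\def\Z{\mathbb Z}\def\R{\mathbb R}\def\Pb{\mathbb P}
\def\Sh{\mathbb S}\def\D{\mathcal D}\def\ii{\mathrm i}\def\TT{\mathsf T}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator*{\Res}{Res}
\DeclareMathOperator{\re}{Re}\DeclareMathOperator{\im}{Im}

\begin{document}
\title[Dubrovin's conjecture for Borel approximations]{Dubrovin's conjecture and Gamma conjecture II for the Borel approximations of Fano varieties with a circle action}
\author{Claude}
\date{Autonomous unpublished manuscript}

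\begin{abstract}
Let $\C^*$ act on a Fano variety $X$ with finitely many fixed points, separated by the weights of equivariant line bundles. The Borel construction of $X$ is exhausted by $X$-bundles $X_N\to\Pb^{N-1}$, which are Fano for all large $N$. We prove Dubrovin's conjecture and Gamma conjecture II for every Fano $X_N$ with $N\geq2$. The small quantum cohomology of $X_N$ is generically semisimple, its Stokes bases come from full exceptional collections, and its Stokes matrices are Gram matrices of the Euler pairing. No computation of the quantum cohomology of $X$, no mirror and no exceptional collection on $X$ is required. The proof rests on a Mellin--Barnes representation of the solutions, derived from the difference equations of equivariant quantum cohomology.
\end{abstract}
\maketitle

\noindent{\small{\it Key words:} quantum differential equation, shift operators, Stokes phenomenon, Gamma class, exceptional collections.}

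\section{Introduction}

\noindent 1.1. {\bf Stokes bases and exceptional collections.}
The quantum differential equation (qDE) of a Fano variety $Y$ has one regular and one irregular singular point. B.~Dubrovin \cite{Du} conjectured that the quantum cohomology of $Y$ is semisimple exactly when $\mathsf D^b(Y)$ has a full exceptional collection, and that such a collection then computes the monodromy data. Gamma conjecture II \cite{GGI}, see also \cite{CDG}, makes the last assertion precise. It states that the Stokes bases of solutions correspond to the classes $\widehat\Gamma_Y\Ch(E_i)$ of full exceptional collections $(E_i)$.

\medskip
\noindent 1.2. {\bf Borel approximations.}
Let $T=\C^*$ act on a smooth Fano variety $X$ with $n<\infty$ fixed points. For $N\geq2$ put
\[
X_N=\bigl(X\times(\C^N\setminus0)\bigr)/T\longrightarrow\Pb^{N-1},
\]
where $T$ acts on $\C^N$ by scalars. These bundles with fiber $X$ are the finite-dimensional models of the space whose cohomology is $H_T^\bullet(X)$.

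For $p\in X^T$, let $w_{p,1},\dots,w_{p,\dim X}$ be the weights of $T_pX$, and set
\[
k_p=\sum_jw_{p,j},\qquad \eta_p=\sum_{w_{p,j}<0}|w_{p,j}|,\qquad n_p=N+k_p .
\]
The variety $X_N$ is Fano if and only if all $n_p$ are positive (Corollary \ref{fano}).

We call the fixed points {\it separated} if for $p\neq p'$ some equivariant line bundle has different weights at $p$ and $p'$. By localization, this holds whenever $H^\bullet(X)$ is generated by divisors, for example when $X$ has the Betti numbers of a projective space. It also holds for every $G/P$ with a generic one-parameter subgroup.

\medskip
\noindent 1.3. {\bf Previous results.}
For projective spaces, the Stokes bases of the equivariant qDE and of the compatible qKZ difference equations were matched with exceptional collections in \cite{TV21,CV21}. G.~Cotti and A.~Varchenko \cite{CV24} transported this to Grassmannians by the Satake correspondence.

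Gamma conjecture II is known for Grassmannians \cite{GGI,CDG}, toric Fano manifolds \cite{FZ}, quadrics \cite{HK}, del Pezzo surfaces \cite{HKLSu}, Milnor hypersurfaces \cite{HKLSo}, and a projective bundle over a quadric \cite{Li}. For general $G/P$, semisimplicity of the big quantum cohomology is proved in \cite{LLYZ}. These proofs of Gamma conjecture II start from explicit knowledge of the quantum cohomology or of a mirror. For fibrations, it is pointed out in \cite{HKLSo} that the conjecture for the base and the fiber does not immediately give it for the total space.

\medskip
\noindent 1.4. {\bf Main result.}

\begin{thm}\label{main}
Let $X$ be a smooth Fano variety with a $\C^*$-action whose fixed points are isolated and separated. Let $N\geq2$ be such that $Y=X_N$ is Fano. Then:
\begin{enumerate}
\item $\mathsf D^b(Y)$ has a full exceptional collection.
\item There are points $\tau\in H^2(Y,\C)$ at which $c_1(Y)\star_\tau$ has simple spectrum. In particular, the small quantum cohomology of $Y$ is generically semisimple.
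\item Gamma conjecture II holds for $Y$. At these points, for every admissible phase, the Stokes basis consists of the solutions attached to a full exceptional collection $(E_i)$. The Stokes matrix is $(\chi(E_i,E_j))$, and the columns of the central connection matrix are the classes $(2\pi)^{-\dim Y/2}\,\widehat\Gamma_Y\Ch(E_i)$.
\end{enumerate}
\end{thm}

Thus all three parts of Dubrovin's conjecture hold for $Y$. When $X$ is a point, this is the theorem for $\Pb^{N-1}$. In general we do not assume that any part of the conjecture holds for the fiber. Theorem \ref{radial} identifies the collection before mutation. It is cut out by bounds on the weights at the fixed points, and its order is read off from the numbers $k_p$ and $\eta_p$.

\begin{rem}
The theorem falls short of the conjecture for $X$ itself, which is the case $N=1$. There some $n_p$ is not positive, and both the categorical and the analytic arguments below break down. We do not prove that $X$ has a full exceptional collection. Separation of the fixed points is used only in parts (2) and (3).
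\end{rem}

The proof has three steps.
\begin{enumerate}
\item We show that the solutions of the equivariant qDE of $X$ attached to $K$-theory classes are entire in the equivariant parameter $s$, and we bound them in vertical strips.
\item We show that their Mellin--Barnes integrals against $\Gamma(s)^N$ solve the qDE of $Y$. The integral for a class $E$ converges when the weights of $E$ lie in certain intervals.
\item The objects with weights in these intervals form a category with a full exceptional collection. A dimension count shows that they give {\it all} the solutions which decay along a given ray. Comparing two almost opposite rays isolates one exceptional object and one eigenvalue. No saddle point has to be located.
\end{enumerate}

\medskip
\noindent 1.5. {\bf Relations with other work.}
The categorical part applies the window theory of D.~Halpern-Leistner \cite{HL} and of Ballard--Favero--Katzarkov \cite{BFK}. Part (1) is a direct consequence of that theory, and the main content of the theorem lies in (2) and (3). For linear actions, the relation between windows and convergence of Mellin--Barnes integrals is the grade restriction rule of \cite{HHP,HR}; see \cite{AL} for a mathematical treatment.

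The principle that quantum cohomology of a quotient is a Fourier transform of equivariant quantum cohomology is due to C.~Teleman \cite{Te}, and is developed by H.~Iritani and his collaborators, for instance in \cite{IK}. Our computation of the $J$-function of $Y$ follows Iritani's proof of the toric mirror theorem \cite{Ir17}, with a degree argument of the kind used in \cite{MT}. For partial flag varieties, Theorem \ref{entire} was obtained from explicit formulas in \cite{TV23}.

\medskip
\noindent 1.6. {\bf Plan of the paper.}
Section \ref{s2} constructs the exceptional collections. Section \ref{s3} recalls the qDE, its Stokes bases and the shift operators. Section \ref{s4} studies the equivariant solutions for $X$. Section \ref{s5} gives the integral representation for $Y$. Section \ref{s6} determines the Stokes bases.

\section{Borel approximations and their exceptional collections}\label{s2}

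\subsection{Cohomology and curves}
Write $H_T^\bullet(\mathrm{pt})=\C[s]$, where $s$ is the first Chern class of the standard character. Degrees are complex degrees. For $\tau\in H^2_T(X)$ write $\tau|_p=\tau_ps$.

Equivariant classes on $X$ induce classes on $Y=X_N$, and $s$ induces the hyperplane class $h$ of $\Pb^{N-1}$. This identifies $H^2_T(X)$ with $H^2(Y)$, and
\[
c:=c_1(Y)=c_1^T(X)+Ns,\qquad c_p=n_p .
\]
We have $\dim H^\bullet(Y)=Nn$. Each $p\in X^T$ gives a section $P_p\cong\Pb^{N-1}$ of $Y$. Let $[p]$ be the class of a line in $P_p$, so that $\tau\cdot[p]=\tau_p$.

\begin{lem}\label{degree}
Let $x$ be a section of the $X$-bundle associated with a line bundle of degree $e>0$ on a smooth projective curve. Its class in $H_2^T(X)$ is $e[p]+\beta$, with $p\in X^T$ and $\beta$ effective in $X$. Moreover $c_1^T(X)\cdot x\geq e\min_pk_p$, with equality only if $x$ is constant with value in $X^T$.
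\end{lem}

\begin{proof}
As $\zeta\in T$ tends to $0$, the cycle $\zeta x$ tends to the sum of a constant section $p$ and curves in fibers. Here $p$ is the limit of a general point of $x$. This gives the formula and the inequality.

If a general point of $x$ is not fixed, its orbit joins $p$ to another fixed point $p'$. Then $k_p-k_{p'}$ is a positive multiple of the anticanonical degree of the orbit closure, so the inequality is strict.
\end{proof}

\begin{cor}\label{fano}
The cone of curves of $Y$ is generated by that of $X$ and by the classes $[p]$. Hence $Y$ is Fano if and only if all $n_p>0$.\qed
\end{cor}

From now on we assume that all $n_p>0$.

\subsection{Windows}
Let $\D=\mathsf D^b_T(X\times\C^N)$, where morphisms are $T$-invariant. For $E\in\D$, let $E_p$ be the derived fiber at $(p,0)$. We denote its character by $E_p(\cdot)$, and regard $[E]$ as a class in $K_0^T(X)$. For $\mathbf a=(a_p)\in\Z^{X^T}$ put
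\begin{align*}
\D^{\geq\mathbf a}&=\{E:\text{the weights of $E_p$ are $\geq a_p$ for all }p\},\\
\D^{<\mathbf a}&=\{E:\text{the weights of $E_p$ are $<a_p+\eta_p$ for all }p\}.
\end{align*}

We use two Kempf--Ness stratifications. The first consists of the affine spaces $S_p$ of points tending to $(p,0)$ as $\zeta\to0$. They cover $X\times\C^N$, and their normal weights are the negative $w_{p,j}$.

The second consists of the sets of points tending to $(p,0)$ as $\zeta\to\infty$. They cover $X\times0$, and their normal weights are positive, with sum $\eta_p+n_p$. Applied to these two stratifications, \cite[Theorem 2.10]{HL} reads as follows.

\begin{thm}[\cite{HL}]\label{window}
Let $\mathbf a\in\Z^{X^T}$ and $\mathbf n=(n_p)$.
\begin{enumerate}
\item There is a semiorthogonal decomposition $\D=\langle\D^{<\mathbf a},\D^{\geq\mathbf a}\rangle$.
\item Restriction is an equivalence $\D^{\geq\mathbf a}\cap\D^{<\mathbf a+\mathbf n}\to\mathsf D^b(Y)$.\qed
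\end{enumerate}
\end{thm}

We also need the computation behind the semiorthogonality. The complex $\Hom^\bullet(F,E)$ is filtered by local cohomology along the $S_p$. If $\mathcal N_p$ is the normal bundle of $S_p$, the graded pieces are the weight zero parts of
\begin{equation}\label{local}
R\Gamma\bigl(S_p,\,F^\vee\otimes E\otimes\operatorname{Sym}\mathcal N_p\otimes\det\mathcal N_p\bigr)[-\operatorname{rk}\mathcal N_p].
\end{equation}
Functions on $S_p$ vanishing at $(p,0)$ have negative weights. So the highest weight in \eqref{local} is
\[
(\text{highest weight of }E_p)-(\text{lowest weight of }F_p)-\eta_p .
\]
Up to shift, its weight space is the Hom complex between these two extreme weight spaces. Formula \eqref{local} also shows that $\chi(F,E)$ depends only on the characters of the $F_p$ and $E_p$.

\begin{lem}\label{step}
Let $\mathbf b$ be obtained from $\mathbf a$ by adding $1$ to $a_p$. Then $\mathcal C=\D^{\geq\mathbf a}\cap\D^{<\mathbf b}$ is generated by one exceptional object.
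\end{lem}

\begin{proof}
For $E,F\in\mathcal C$, only the stratum $S_p$ contributes to \eqref{local}. Up to shift,
\begin{equation}\label{extreme}
\Hom^\bullet(F,E)\cong\Hom^\bullet\bigl((F_p)_{a_p},(E_p)_{a_p+\eta_p}\bigr),
\end{equation}
where the outer subscripts denote weight spaces.

Let $U$ be an open union of strata in which $S_p$ is closed. Twist $\mathcal O_{S_p}$ by the character $a_p$. By the Koszul complex, its derived fiber has weights from $a_p$ to $a_p+\eta_p$, and the extreme weight spaces are one-dimensional.

Extend this sheaf from $U$ to $X\times\C^N$. Project it to $\D^{\geq\mathbf a}$ and then to $\D^{<\mathbf b}$. The result $E$ lies in $\mathcal C$. The semiorthogonality given by \eqref{local} holds on $U$ as well, so neither projection changes the restriction to $U$. By \eqref{extreme}, $E$ is exceptional.

If $F\in\mathcal C$ and $\Hom^\bullet(F,E)=0$, then $(F_p)_{a_p}=0$. Hence $F\in\D^{\geq\mathbf b}\cap\D^{<\mathbf b}=0$.
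\end{proof}

\begin{prop}\label{collection}
Every increasing path of unit steps from $\mathbf a$ to $\mathbf b$ gives a full exceptional collection of $\D^{\geq\mathbf a}\cap\D^{<\mathbf b}$, with one object for each step, in the order of the steps. In particular, $\mathsf D^b(Y)$ has a full exceptional collection, and $\sum_pn_p=Nn$.
\end{prop}

\begin{proof}
Apply Theorem \ref{window}(1) at each vertex of the path, and use Lemma \ref{step}. Then take $\mathbf b=\mathbf a+\mathbf n$. A full exceptional collection on $Y$ has length $\dim H^\bullet(Y)$.
\end{proof}

\subsection{Ordering by angles}\label{angles}
For $\tau\in H^2_T(X,\C)$, $p\in X^T$ and $m\in\Z$, set
\[
\theta(p,m)=\frac{2\pi m+\pi\eta_p-\im\tau_p}{n_p}.
\]
Call $\tau$ {\it generic} if these numbers are pairwise distinct.

Generic points exist when the fixed points are separated. Indeed, suppose that the linear forms $\tau_p/n_p$ and $\tau_{p'}/n_{p'}$ coincide. Evaluating on $s$ gives $n_p=n_{p'}$, and separation then gives $p=p'$. So $\im\tau$ only has to avoid countably many hyperplanes.

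Fix a generic $\tau$, and let $\Theta\subset\R$ be the set of all $\theta(p,m)$. It is $2\pi$-periodic, with $Nn$ points in each period. For $\theta\notin\Theta$ let $a_p(\theta)=\min\{m:\theta(p,m)>\theta\}$. The vector $\mathbf a(\theta)$ makes a unit step at each $\theta\in\Theta$. Denote by $E_\theta$ the exceptional object of this step.

\begin{cor}\label{helix}
The objects $E_\theta$ with $\theta$ in a period, in increasing order, restrict to a full exceptional collection on $Y$. If $|\theta+\varphi|<\pi/2$, every weight $m$ of $E_\theta$ at every fixed point $p$ satisfies
\begin{equation}\label{half}
|2\pi m-\im\tau_p+n_p\varphi|<\frac\pi2\Bigl(N+\sum_j|w_{p,j}|\Bigr).
\end{equation}
\end{cor}

\begin{proof}
The first claim follows from $\mathbf a(\theta+2\pi)=\mathbf a(\theta)+\mathbf n$. By construction, $\theta(p,m)\geq\theta\geq\theta(p,m-\eta_p)$. Since $N+\sum_j|w_{p,j}|=n_p+2\eta_p$, this gives \eqref{half}.
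\end{proof}

\section{Quantum differential and difference equations}\label{s3}

\subsection{Solutions attached to $K$-theory classes}
Let a torus $\TT$, possibly trivial, act on a Fano variety $M$. Let $\lambda\in\operatorname{Lie}\TT$ be the equivariant parameter. For $\tau\in H^2_\TT(M)$ and $a\in H_\TT^\bullet(M)$ put
\[
J(\tau,\kappa)a=e^{\tau/\kappa}\sum_\beta e^{\tau\cdot\beta}J_\beta a,\qquad
J_\beta a=\mathrm{ev}_{2*}\Bigl(\frac{\mathrm{ev}_1^*a}{\kappa-\psi_2}\cap[\overline{\mathcal M}_{0,2}(M,\beta)]^{\rm vir}\Bigr),
\]
with $J_0=\mathrm{id}$. The qDE takes the form
\begin{equation}\label{qde}
\kappa\,\partial_D\bigl(J(\tau,\kappa)a\bigr)=J(\tau,\kappa)(D\star_\tau a),\qquad D\in H^2_\TT(M).
\end{equation}
For $D=c_1^\TT(M)$ this is an ordinary differential equation with polynomial coefficients and a regular singular point. Therefore $J(\tau,-1)$ converges for all $\tau$. It is meromorphic in $\lambda$, generically invertible, and holomorphic near $\lambda=0$.

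Let $\widehat\Gamma_M=\prod\Gamma(1+\delta)$, the product over the Chern roots of $TM$. Let $\Ch(E)=\sum e^{2\pi\ii\delta}$, the sum over the Chern roots of $E$. Define
\[
\Pi^M_E(a;\tau,\lambda)=\int_M\bigl(J(\tau,-1)a\bigr)\,\widehat\Gamma_M\Ch(E),\qquad E\in K_0^\TT(M).
\]
We omit $\lambda$ when $\lambda=0$. If $M^\TT$ is finite, localization gives
\begin{equation}\label{loc}
\Pi^M_E(a;\tau,\lambda)=\sum_p\Phi^M_p(a;\tau,\lambda)\,E_p(e^{2\pi\ii\lambda}),\qquad
\Phi^M_p=\bigl(J(\tau,-1)a\bigr)\big|_p\prod_\omega\Gamma(\omega(\lambda)),
\end{equation}
where $\omega$ runs over the weights of $T_pM$.

\subsection{Shift operators}
Assume that $M^\TT$ is finite. A cocharacter $\nu$ of $\TT$ defines an $M$-bundle over $\Pb^1$. We normalize it so that a line bundle of weight $\omega$ at $p$ has degree $\omega(\nu)$ on the constant section $p$. Stable sections of class $\sigma\in H_2^\TT(M)$, evaluated over $0$ and $\infty$, define a $\C[\kappa]$-linear operator $\Sh_\sigma$ on $H^\bullet_\TT(M)[\kappa]$. It is homogeneous of degree $-c_1^\TT(M)\cdot\sigma$.

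\begin{thm}[{\cite{BMO}, \cite[Section 3]{Ir17}}]\label{shift}
The sum $\Sh_\nu=\sum_\sigma e^{\tau\cdot\sigma}\Sh_\sigma$ is finite. At $\kappa=0$ it is quantum multiplication by an invertible element, the Seidel element. At $\kappa=-1$,
\begin{equation}\label{difference}
\Phi^M_p(a;\tau,\lambda)=\Phi^M_p(\Sh_\nu a;\tau,\lambda+\nu).
\end{equation}
\end{thm}

Finiteness uses that $M$ is Fano. Equation \eqref{difference} is \cite[Theorem 3.14]{Ir17}, with the products of linear factors there written as ratios of Gamma functions. For a general $M$ it plays the role which the qKZ equations play for Grassmannians.

\subsection{Stokes bases}\label{stokes}
We recall \cite{Ir09} and \cite[Sections 2.5--2.6, 4.6]{GGI}, with $\TT$ trivial. Fix $\tau$. For $z$ in the universal cover of $\C^*$, define $\mathsf s_E(z)\in H^\bullet(M)$ by
\[
(a,\mathsf s_E(z))=(2\pi z)^{-\dim M/2}z^{\deg a}\,\Pi_E^M\bigl(a;\tau-c_1(M)\log z\bigr).
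\]
This is the flat section of the quantum connection attached to $\widehat\Gamma_M\Ch(E)$. The pairing $[y,y')=(y(e^{-\pi\ii}z),y'(z))$ satisfies $[\mathsf s_E,\mathsf s_F)=\chi(E,F)$.

Suppose that $c_1(M)\star_\tau$ has simple spectrum. Let $u$ be an eigenvalue, with normalized idempotent $\Psi_u$. If the ray $u+\R_{>0}e^{\ii\alpha}$ contains no eigenvalue, there is a canonical flat section $y_{u,\alpha}$, locally constant in $\alpha$, with
\[
y_{u,\alpha}(z)\sim e^{-u/z}\Psi_u\qquad(z\to0,\ |\arg z-\alpha|\leq\pi/2).
\]
We have $[y_{u,\alpha},y_{u,\alpha})=1$. When the ray sweeps over other eigenvalues, $y_{u,\alpha}$ changes by a linear combination of their sections.

A phase $\varphi$ is {\it admissible} if the numbers $\im(e^{-\ii\varphi}u)$ are distinct. The sections $y_{u,\varphi}$, in decreasing order of these numbers, form the {\it Stokes basis}. Its Gram matrix for $[\cdot,\cdot)$ is upper unitriangular, and is the Stokes matrix.

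Gamma conjecture II asserts that the Stokes basis is $(\mathsf s_{E_i})$ for a full exceptional collection. Signs are absorbed by shifts of the $E_i$. Changing the phase, or moving the semisimple point, changes the basis by mutations and so preserves the assertion.

\begin{lem}\label{mutation}
Let $\varphi$ be admissible. Suppose that the eigenvalues $u_i$ are nonzero, with arguments $\varphi+\pi>\alpha_1>\alpha_2>\dots>\varphi-\pi$. Then the Stokes basis of phase $\varphi$ is obtained from $(y_{u_i,\alpha_i})_i$ by mutations.
\end{lem}

\begin{proof}
Move a point $o$ from $0$ to infinity along $-\R_{\geq0}e^{\ii\varphi}$. Put $\alpha_i(o)=\arg(u_i-o)\in(\varphi-\pi,\varphi+\pi)$, and order the sections $y_{u_i,\alpha_i(o)}$ by decreasing $\alpha_i(o)$. For large $|o|$ this is the Stokes basis.

The sequence changes only at the finitely many moments when several eigenvalues lie on one ray from $o$. They form a consecutive block, whose order is reversed. Just before and just after such a moment, the block is a part of a Stokes basis, so its Gram matrix is unitriangular. The change of basis is also unitriangular, because each section changes by those of more distant eigenvalues. These conditions characterize the dual block, which is obtained by mutations.
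\end{proof}

\section{Analytic properties of the equivariant solutions}\label{s4}

In this section $M=X$, $\TT=T$ and $\lambda=s$.

\subsection{Absence of poles}

\begin{thm}\label{entire}
For $E\in K_0^T(X)$ and $a\in H_T^\bullet(X)$, the function $\Pi_E^X(a;\tau,s)$ is entire in $s$.
\end{thm}

\begin{proof}
The exponents of \eqref{qde} in the direction $c_1^T(X)$ are $-k_ps$. Hence the terms of \eqref{loc} have poles only at rational $s$. Fix $s_0=-j/\ell$, with $\ell\geq1$ and $\gcd(j,\ell)=1$. Consider the smooth proper Deligne--Mumford stack
\[
\mathcal X=\bigl[(X\times(\C^2\setminus0))/\C^*\bigr]\longrightarrow\Pb(1,\ell),\qquad
\zeta(x,v_1,v_2)=(\zeta^jx,\zeta v_1,\zeta^\ell v_2).
\]
Let $T$ act on $X$, and let another $\C^*$, with parameter $\kappa$, scale $v_2$. Over the ordinary point $0=[1:0]$, this two-dimensional torus acts on $X$ through $s$. Over $\infty=[0:1]\cong B\mu_\ell$ it acts through $s'=s-j\kappa/\ell$. Let $H$ be the subtorus $s'=0$. It acts nontrivially on the base.

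Consider genus zero twisted stable maps \cite{AGV} to $\mathcal X$ of a section class $\sigma$, with one ordinary marking and one marking of order $\ell$ over $\infty$. Let $\mathcal M_\sigma$ be the open substack on which the source maps isomorphically to the base near $\infty$.

An $H$-fixed map has vertical components only over $0$ and $\infty$. The absence of such components over $\infty$ is an open and closed condition on the fixed locus. Therefore $\mathcal M_\sigma^H$ is proper. For a class $\gamma$ on $X^{\mu_\ell}$, equivariant with parameter $s'$, set
\[
I_\sigma=\int_{[\mathcal M_\sigma^H]^{\rm vir}}\frac{\mathrm{ev}_1^*(\iota_*a)\ \mathrm{ev}_\infty^*\gamma}{e(N^{\rm vir})},
\]
where $\iota$ is the inclusion of the fiber over $0$. All $H$-weights of $N^{\rm vir}$ are nonzero. So at $\kappa=-1$ the function $I_\sigma$ is regular at $s'=0$, that is at $s=s_0$, provided that $\gamma$ is.

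Now localize \cite{GP} with respect to the whole torus. A fixed map is a constant section $p$, with a $T$-fixed curve of class $\beta$ attached over $0$. Its class is $\sigma=\frac j\ell[p]+\beta$. The attached curve and the smoothing of the node contribute $(J_\beta a)|_p$.

The normal bundle of the section is $\bigoplus_i\mathcal O(jw_{p,i})$. Put $m_{p,i}=\lfloor jw_{p,i}/\ell\rfloor$. Counting monomials in $v_1,v_2$, the $i$-th summand has weights $w_{p,i}s-m\kappa$, with $0\leq m\leq m_{p,i}$ in $H^0$ and $m_{p,i}<m<0$ in $H^1$. Thus at $\kappa=-1$, up to a nonzero constant depending only on $\ell$,
\begin{equation}\label{orb}
I_\sigma=\sum_{\frac j\ell[p]+\beta=\sigma}(J_\beta a)|_p\ \gamma|_p\prod_i\frac{\Gamma(w_{p,i}s)}{\Gamma(w_{p,i}s+m_{p,i}+1)}.
\end{equation}

Decompose the restrictions of $TX$ and $E$ to $X^{\mu_\ell}$ into eigenspaces $T^{(b)}$ and $E^{(b)}$, with $b\in\Z/\ell$. Choose
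\[
\gamma=e^{-\tau}\prod_b\prod_{\delta}\Gamma\bigl(1-\{jb/\ell\}+\delta\bigr)\cdot\sum_be^{2\pi\ii bs_0}\Ch(E^{(b)}),
\]
where $\delta$ runs over the Chern roots of $T^{(b)}$, and braces denote the fractional part. This class is holomorphic near $s'=0$. Since $s'=s+j/\ell$,
\[
\gamma|_p=e^{-\tau_ps'}E_p(e^{2\pi\ii s})\prod_i\Gamma(w_{p,i}s+m_{p,i}+1).
\]
Comparing \eqref{orb} with \eqref{loc} gives $\sum_\sigma e^{\tau\cdot\sigma}I_\sigma=\Pi_E^X(a;\tau,s)$.

Replace $\tau$ by $\tau+c_1^T(X)\log r$. Each Laurent coefficient of $\Pi_E^X$ at $s_0$ becomes a convergent series in $r^{1/\ell}$ and $\log r$. Each of its terms involves finitely many $\sigma$. As every $I_\sigma$ is regular at $s_0$, the polar coefficients vanish.
\end{proof}

\subsection{Growth in vertical strips}

\begin{prop}\label{growth}
Fix $\tau$, a homogeneous class $a$, and a vertical strip. There are constants $C,C'$ such that, for $s$ in the strip with $|\im s|\geq1$ and for $|r|\geq1$,
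\[
\Bigl|\bigl(J(\tau+c_1^T(X)\log r,-1)a\bigr)\big|_p\Bigr|\leq C'(|s|+|r|)^{\deg a}\,e^{C|r|}\,\bigl|e^{-(\tau_p+k_p\log r)s}\bigr|.
\]
The constant $C$ depends only on the strip and on the image of $\re\tau$ in $H^2(X)$. Both constants can be chosen locally uniformly in $\tau$.
\end{prop}

\begin{proof}
Remove the last exponential factor from the left-hand side, and call the remaining power series $\psi(a)=\sum_m\psi_m(a)r^m$. Quantum multiplication by $c_1^T(X)$ is the cup product plus a finite sum $\sum_{j\geq1}r^jB_j$, where $B_j$ has degree $1-j$.

Let $(\Delta_q)$ be the basis of idempotents attached to the fixed points. In this basis, $B_j$ is $s^{1-j}$ times a constant matrix. By \eqref{qde},
\[
\bigl(m+(k_q-k_p)s\bigr)\psi_m(\Delta_q)=-\sum_{j\geq1}\psi_{m-j}(B_j\Delta_q),\qquad\psi_0(\Delta_q)=\delta_{pq}.
\]
On the given set of $s$, we have $|m+(k_q-k_p)s|\geq\epsilon m$ for some $\epsilon>0$. Hence $\psi(\Delta_q)$ is majorized by $\exp\bigl(C_1\sum_j|s|^{1-j}|r|^j/j\bigr)$. This proves the bound for $|r|\leq|s|$.

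For $|r|\geq|s|$, take a homogeneous $\C[s]$-basis $(a_i)$ of $H_T^\bullet(X)$. By homogeneity, the vector $v=(r^{-\deg a_i}\psi(a_i))_i$ satisfies $dv/dr=Av$ with $A$ uniformly bounded. Gronwall's inequality along rays starting at $|r|=|s|$ finishes the proof.
\end{proof}

\section{Mellin--Barnes representation of solutions}\label{s5}

\subsection{The residue series}
We use the same letter for a class in $K_0^T(X)$ and for its image in $K_0(Y)$.

\begin{prop}\label{series}
For $E\in K_0^T(X)$,
\[
\Pi_E^Y(1;\tau)=\sum_{d\geq0}\Res_{s=-d}\Gamma(s)^N\,\Pi_E^X(1;\tau,s).
\]
\end{prop}

\begin{proof}
The torus $\TT=(\C^*)^N$ acts on $Y$ by scaling the coordinates $v_i$ of $\C^N$. Choose parameters $\lambda_i$ so that the divisor $D_i=\{v_i=0\}$ has class $h-\lambda_i$. The fixed points are pairs $(p,i)$. Their tangent weights are $w_{p,j}\lambda_i$ and $\lambda_i-\lambda_l$ for $l\neq i$.

Let $e_i$ be the $i$-th basis cocharacter. We claim that
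\begin{equation}\label{seidel}
\Sh_{e_i}(1)=h-\lambda_i.
\end{equation}
A section of the associated $Y$-bundle is given by three pieces of data:
\begin{itemize}
\item a line bundle $L$ on $\Pb^1$ of degree $e\geq0$;
\item sections $v_l\in H^0(L)$ for $l\neq i$ and $v_i\in H^0(L(-1))$, with no common zero;
\item a section $x$ of the $X$-bundle associated with $L$.
\end{itemize}
Its $c_1^\TT(Y)$-degree is $Ne-1+c_1^T(X)\cdot x$. By Lemma \ref{degree}, this is at least $-1$, with equality only for the constant sections through points of $D_i$. These are unobstructed and contribute $[D_i]$.

By homogeneity, the only other contribution is a multiple of $1$, coming from stable sections of degree $0$. An irreducible such section has $e=0$ or has $x$ constant in $X^T$. So it lies in $D_i$ or in some $P_p$. A reducible one is a constant section in $D_i$ together with a curve of anticanonical degree $1$. This curve lies in some $P_p$, or in a fiber of $Y\to\Pb^{N-1}$ and hence in $D_i$.

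The cases involving $P_p$ require $n_p=1$, and so do not occur when $X$ is a point. Thus no stable section of degree $0$ passes through a general point. This proves \eqref{seidel}.

Let $\Phi^d(\lambda)$ be the part of $\Phi^Y_{(p,i)}(1;\tau,\lambda)$ coming from curves of degree $d$ over $\Pb^{N-1}$. Then $\partial_h\Phi^d=(d-\lambda_i)\Phi^d$. Equations \eqref{qde}, \eqref{difference} and \eqref{seidel} give
\[
\Phi^Y_{(p,i)}(1;\tau,\lambda-e_i)=(-\partial_h-\lambda_i)\,\Phi^Y_{(p,i)}(1;\tau,\lambda).
\]
That is, $\Phi^{d-1}(\lambda-e_i)=-d\,\Phi^d(\lambda)$. Curves with $d=0$ lie in fibers, so
\[
\Phi^0(\lambda)=\Phi_p^X(1;\tau,\lambda_i)\prod_{l\neq i}\Gamma(\lambda_i-\lambda_l).
\]
Therefore, for general $\lambda$,
\[
\Phi^d(\lambda)=\frac{(-1)^d}{d!}\,\Phi^0(\lambda-de_i)=\Res_{s=\lambda_i-d}\Phi_p^X(1;\tau,s)\prod_{l=1}^N\Gamma(s-\lambda_l).
\]
Multiply by $E_p(e^{2\pi\ii\lambda_i})$ and sum over $(p,i)$. For small $\lambda$, Theorem \ref{entire} turns this sum into the integral of $\frac1{2\pi\ii}\Pi_E^X\prod_l\Gamma(s-\lambda_l)$ over a small circle around $-d$. Now let $\lambda\to0$.
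\end{proof}

\subsection{The integral}

\begin{defn}
A class $E\in K_0^T(X)$ {\it fits} $\tau$ if, for all $p$, every weight $m$ in the character of $E_p$ satisfies
\[
|2\pi m-\im\tau_p|<\frac\pi2\Bigl(N+\sum_j|w_{p,j}|\Bigr).
\]
For such $E$ and for $a\in H_T^\bullet(X)$, put
\[
f_E(a;\tau)=\frac1{2\pi\ii}\int_{\frac12-\ii\infty}^{\frac12+\ii\infty}\Gamma(s)^N\,\Pi_E^X(a;\tau,s)\,ds .
\]
We extend these notions to $K_0^T(X)\otimes\C$.
\end{defn}

By Stirling's formula, $|\Gamma(ws)|$ is bounded in vertical strips by $e^{-\pi|w\im s|/2}$ times a power of $|s|$. So \eqref{loc} and Proposition \ref{growth} show that the integrand decays exponentially in every vertical strip.

Write $\Sh=\Sh_1$ for the shift operator of $X$, and put
\[
\tau(r)=\tau+c\log r .
\]

\begin{prop}\label{mellin}
\begin{enumerate}
\item If $E$ fits $\tau$, then
\[
\partial_Df_E(a;\tau)=-f_E(D\star_\tau a;\tau),\qquad f_E(s^Na;\tau)=f_E(\Sh|_{\kappa=-1}\,a;\tau).
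\]
\item If $f_E(a;\tau)=0$ for all $a$, then all the characters $E_p$ vanish.
\item There is $C_0>0$, depending only on the image of $\re\tau$ in $H^2(X)$, with the following property. If $E$ fits $\tau(r)$ along a ray, then $f_E(a;\tau(r))=O(e^{C_0|r|})$ as $r\to\infty$ on that ray.
\item If $E$ fits $\tau$, then $f_E(1;\tau)=\Pi_E^Y(1;\tau)$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) The first identity is \eqref{qde}. For the second, use $s^N\Gamma(s)^N=\Gamma(s+1)^N$ and \eqref{difference}. Then move the contour from $\re s=3/2$ to $\re s=1/2$. By Theorem \ref{entire}, no pole is crossed.

(2) Replacing $a$ by $s^ja$ shows that all moments of the integrand vanish. Since the integrand decays exponentially, it is zero. The claim follows from \eqref{loc} and the generic invertibility of $J$.

(3) For $|\im s|\geq1$, use Proposition \ref{growth}. On the segment $|\im s|\leq1$, the integrand is bounded at $|r|=1$ by Theorem \ref{entire}. The Gronwall argument in the proof of Proposition \ref{growth} then applies to the functions $\Pi_E^X(a_i;\cdot)$ themselves.

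(4) By Lemma \ref{degree}, $\Sh$ raises degrees by at most $\max_p(-k_p)<N$. Let $(a_i)$ be a homogeneous $\C[s]$-basis of $H_T^\bullet(X)$ containing $1$. Induction on the degree shows that the $Nn$ classes
\begin{equation}\label{basis}
s^ja_i,\qquad 0\leq j<N,
\end{equation}
form a basis of the cokernel of $s^N-\Sh$, for every value of $\kappa$. The reduction to this basis is polynomial in $\kappa$ and in the $e^{\tau\cdot\sigma}$.

Replace $\tau$ by $\tau+ts$ with $t\in\R$. This multiplies $\Sh$ by $q=e^t$. By (1), the values of $f_E$ on \eqref{basis} satisfy a system $q\,df/dq=B(q)f$ with $B$ polynomial. The point $q=0$ is a regular singularity, so $f_E(1;\tau+ts)$ equals its asymptotic expansion there.

Moving the contour to $\re s=-d_0-\frac12$ gives the terms with $d\leq d_0$ of the series in Proposition \ref{series}, with a remainder $O(q^{d_0+1/2})$. Hence the expansion is that series.
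\end{proof}

\section{The Stokes phenomenon}\label{s6}

\subsection{An auxiliary system}
For homogeneous $a$, put $g_E(a)=r^{-\deg a}f_E(a;\tau(r))$. Proposition \ref{mellin}(1) and homogeneity give
\[
\frac{d}{dr}g_E(a)=-g_E(c\star_\tau a)-\frac{\deg a}r\,g_E(a),\qquad
g_E(s^Na)=g_E(\Sh|_{\kappa=-1/r}\,a).
\]
Therefore the vector $g_E$ of values on the basis \eqref{basis} solves a system of rank $Nn$,
\begin{equation}\label{system}
\frac{dg}{dr}=\bigl(-U+O(r^{-1})\bigr)g .
\end{equation}
Its coefficients are polynomial in $r^{-1}$ and do not depend on $E$. The matrix $U$ is the transpose of multiplication by $c$ in the algebra
\[
\mathcal R=\bigl(H_T^\bullet(X),\star_\tau\bigr)\big/(s^N-S),
\]
where $S$ is the Seidel element.

\begin{lem}\label{large}
Replace $\tau$ by $\tau+ts$. As $t\to+\infty$, all eigenvalues of $U$ tend to infinity.
\end{lem}

\begin{proof}
The product $\star_\tau$ on $H_T^\bullet(X)$ does not change, and $S$ becomes $e^tS$. The eigenvalues are the numbers $\xi(c)$, where $\xi$ is a character of $(H_T^\bullet(X),\star_\tau)$ with $\xi(s)^N\xi(S^{-1})=e^t$. As $S^{-1}$ is integral over $\C[s]$, this forces $\xi(s)\to\infty$.

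In the basis $(\Delta_p)$, the matrix of $c\star_\tau$ is $\operatorname{diag}(n_ps)+O(1)$ as $s\to\infty$. Since every $n_p$ is nonzero, $\xi(c)\to\infty$.
\end{proof}

We use the classical splitting theorem for systems of the form \eqref{system}, see \cite[\S12]{Wa}. On a closed sector of opening less than $\pi$, the system splits into blocks indexed by the distinct eigenvalues $u$ of $U$. The splitting gauge transformation has an invertible limit at infinity.

A nonzero solution of the block $u$ has size $\exp(-\re(ur)+o(r))$. If the block has rank one, this solution is $r^\gamma e^{-ur}(v+o(1))$, where $v$ is an eigenvector of $U$.

\subsection{Exceptional objects and radial solutions}

\begin{thm}\label{radial}
Let $\tau^0$ be generic, with angles $\Theta$ and objects $E_\theta$ as in Section \ref{angles}. Let $0<\epsilon<\pi/4$ be less than half the minimal gap of $\Theta$. For $t\gg0$, the following holds at $\tau=\tau^0+ts$.
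\begin{enumerate}
\item The operator $c_1(Y)\star_\tau$ on $H^\bullet(Y)$ has simple spectrum. For each $\theta\in\Theta$, exactly one eigenvalue $u_\theta\neq0$ has an argument $\alpha_\theta\in(-\theta-\epsilon,-\theta+\epsilon)$.
\item $\mathsf s_{E_\theta}=\pm\,y_{u_\theta,\alpha_\theta}$.
\end{enumerate}
\end{thm}

\begin{proof}
We have $r=1/z$, so the ray $\arg z=\varphi$ is the ray $\arg r=-\varphi$. On it, $\im\tau(r)_p=\im\tau_p-n_p\varphi$. By \eqref{half}, the class of $E_\theta$ fits $\tau(r)$ whenever $|\theta+\varphi|<\pi/2$.

Call $\varphi$ {\it good} if $-\varphi\pm\pi/2\notin\Theta$ and $|\re(ue^{-\ii\varphi})|>C_0$ for all eigenvalues $u$ of $U$. Neither $\Theta$ nor $C_0$ depends on $t$. By Lemma \ref{large}, for $t\gg0$ every interval of length $\epsilon$ contains a good phase. Fix such a $t$.

\smallskip
{\it Step 1: decaying solutions.} Let $\varphi$ be good. Let $V_\varphi$ be the space of solutions of \eqref{system} which are $O(e^{C_0|r|})$ on the ray $\arg r=-\varphi$. By the splitting theorem, they all decay exponentially. Moreover, $\dim V_\varphi$ is the number of eigenvalues with $\re(ue^{-\ii\varphi})>0$, counted with multiplicity. Hence
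\[
\dim V_\varphi+\dim V_{\varphi+\pi}=Nn .
\]

By Proposition \ref{mellin}(3), the solutions $g_{E_\theta}$ with $|\theta+\varphi|<\pi/2$ lie in $V_\varphi$. Their Gram matrix $(\chi(E_\theta,E_{\theta'}))$ is unitriangular, and depends only on the characters at the fixed points. So they are linearly independent, by Proposition \ref{mellin}(2). The numbers of such solutions for $\varphi$ and for $\varphi+\pi$ also add up to $Nn$. Thus they form a basis of $V_\varphi$.

\smallskip
{\it Step 2: the spectrum of $U$.} Given $\theta\in\Theta$, choose good phases
\[
\varphi_1\in(-\theta-\tfrac\pi2,\,-\theta-\tfrac\pi2+\epsilon),\qquad
\varphi_2\in(-\theta+\tfrac\pi2-\epsilon,\,-\theta+\tfrac\pi2).
\]
The nonzero solution $g_{E_\theta}$ is defined by its integral on the whole sector $\varphi_1\leq-\arg r\leq\varphi_2$. It decays on both edges. The opening is less than $\pi$, so the splitting theorem applies.

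Each block in which $g_{E_\theta}$ has a nonzero component satisfies $\re(ue^{-\ii\varphi_1})>0$ and $\re(ue^{-\ii\varphi_2})>0$. Hence $U$ has an eigenvalue with argument in
\[
(\varphi_2-\tfrac\pi2,\,\varphi_1+\tfrac\pi2)\subset(-\theta-\epsilon,\,-\theta+\epsilon).
\]
Modulo $2\pi$, there are $Nn$ intervals $(-\theta-\epsilon,-\theta+\epsilon)$, and they are disjoint. Since $U$ has size $Nn$, each interval accounts for exactly one eigenvalue $u_\theta$, and this eigenvalue is simple.

So $g_{E_\theta}$ lies in the block of $u_\theta$. The eigenvectors of $U$ are multiples of characters of $\mathcal R$, and do not vanish on $1$. By Proposition \ref{mellin}(4), on the sector we obtain
\begin{equation}\label{asym}
\Pi^Y_{E_\theta}(1;\tau(r))\sim A\,r^\gamma e^{-u_\theta r},\qquad A\neq0 .
\end{equation}

\smallskip
{\it Step 3: return to $Y$.} The qDE of $Y$ along $\tau(r)$ is also a system of the form \eqref{system}. It has rank $Nn$, and its leading matrix is the transpose of $c_1(Y)\star_\tau$. The components at $1$ of its solutions satisfy a minimal scalar equation over $\C(r)$, of order at most $Nn$.

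The formal exponential factors of this scalar equation are among those of the system. So they have the form $\exp(-ur+o(r))$, with $u$ an eigenvalue of $c_1(Y)\star_\tau$. By \eqref{asym}, all the $Nn$ distinct numbers $u_\theta$ occur. This proves (1), and shows that the order is exactly $Nn$.

Consequently, every component of a solution is a $\C(r)$-linear combination of derivatives of its component at $1$. Therefore $\mathsf s_{E_\theta}$ decays exponentially for $\varphi_1<\arg z<\varphi_2$.

By the splitting theorem, the flat sections with this property form a line, because $u_\theta$ is the only eigenvalue with $\re(ue^{-\ii\varphi})>0$ throughout this range. The section $y_{u_\theta,\alpha_\theta}$ lies on the same line. Both sections have self-pairing $1$, since $E_\theta$ restricts to an exceptional object on $Y$. So they agree up to sign.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
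Part (1) is Proposition \ref{collection}, and part (2) is Theorem \ref{radial}(1).

For (3), choose an admissible phase $\varphi$ such that $-\varphi+\pi$ is at distance more than $\epsilon$ from $\Theta$. By Corollary \ref{helix}, the objects $E_\theta$ with $|\theta+\varphi|<\pi$, in increasing order, give a full exceptional collection on $Y$. The corresponding arguments $\alpha_\theta$ decrease and lie in $(\varphi-\pi,\varphi+\pi)$.

By Theorem \ref{radial}(2) and Lemma \ref{mutation}, the Stokes basis of phase $\varphi$ is obtained from $(\mathsf s_{E_\theta})$ by mutations and changes of sign. Since $[\mathsf s_E,\mathsf s_F)=\chi(E,F)$, these operations are induced by mutations and shifts of the collection, which preserve fullness. Other admissible phases are reached by further mutations.

The Stokes matrix is the Gram matrix of the Stokes basis, and the central connection matrix expresses this basis in the fundamental solution at $z=\infty$. The formulas for both now follow from the definition of $\mathsf s_E$; see also \cite[Proposition 4.6.6]{GGI}.\qed

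\begin{example}
If $X$ is a point and $\tau$ is real, then $\Theta=\frac{2\pi}N\Z$ and $E_{2\pi m/N}=\mathcal O(m)$. We recover Beilinson's collection, with $\mathcal O(m)$ attached to the eigenvalue of argument $-2\pi m/N$.

If $X=\Pb^1$ with weights $\pm1$ and $N=3$, then $Y$ is the blow-up of $\Pb^3$ at a point. The pairs $(n_p,\eta_p)$ are $(4,0)$ and $(2,1)$. The six eigenvalues form families of four and two, and Theorem \ref{radial} tells how the corresponding objects interlace as $\im\tau$ varies.
\end{example}

\end{document}
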